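\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ra}{\rightarrow}
\newcommand{\GK}{G_K^{\operatorname{un},\infty}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\title{A short proof of the Boston-Wood moment theorem over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boston and Wood found the moments of the Galois groups of the maximal unramified pro-odd extensions of imaginary quadratic extensions of $\F_q(t)$, in the limit where first the discriminant and then $q$ tends to infinity. We give a short proof of their theorem that assumes no results on Hurwitz spaces. Replacing the target group by a central extension turns each moment into a point count on a geometrically connected variety. We then bound the Betti numbers of that variety by an elementary induction in a free associative algebra. The proof gives an explicit error term and needs no hypothesis on the center of the target group.
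\end{abstract}

\maketitle

\section{Introduction}

Throughout, $H$ is a finite group of odd order and $\sigma$ is an automorphism of $H$ that inverts a set of generators. The heuristics of Cohen and Lenstra \cite{CL84} predict, for abelian $H$, that the class group of an imaginary quadratic field has on average one surjection onto $H$. Boston, Bush, and Hajir \cite{BBH17} extended these heuristics to $p$-class tower groups. Boston and Wood \cite{BW17} showed that the extended heuristics again predict an average of one, provided one counts $\sigma$-equivariant surjections, and their main theorem confirms this prediction over $\F_q(t)$ as $q\ra\infty$. In this paper, we give a simpler proof of that theorem.

A quadratic extension $K/\F_q(t)$ is \emph{imaginary} if it is ramified at $\infty$. Let $\GK$ be the Galois group over $K$ of the largest unramified extension in which the place over $\infty$ splits completely. Conjugation by a generator of inertia at $\infty$ is an automorphism of $\GK$, also called $\sigma$. We write $\Sur_\sigma$ for continuous surjections that commute with $\sigma$. Let $E_m$ be the set of imaginary quadratic $K$ whose discriminant has norm $q^{2m+2}$, and put
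$$
\delta_{q,m}:=\frac{1}{\#E_m}\sum_{K\in E_m}|\Sur_\sigma(\GK,H)|.
$$

\begin{theorem}[cf. Theorem 1.5 of \cite{BW17}]\label{T:main}
Let $k$ be the number of elements of $H$ inverted by $\sigma$, and let $\kappa=(2k)^{2k+5}$. There is an $m_0$, depending only on $H$ and $\sigma$, such that
$$
|\delta_{q,m}-1|\leq \frac{3\kappa^2}{\sqrt q}
$$
for all $m\geq m_0$ and all prime powers $q\geq 4\kappa^2$ with $(q,2|H|)=(q-1,|H|)=1$. In particular, $\limsup_m\delta_{q,m}$ and $\liminf_m\delta_{q,m}$ both tend to $1$ as $q\ra\infty$ through such prime powers.
\end{theorem}

Boston and Wood prove the last assertion when $\sigma$ fixes no nontrivial central element of $H$. Their proof rests on three substantial inputs from the work of Ellenberg, Venkatesh, and Westerland \cite{EVW16,EVW12}. These are a Hurwitz scheme of marked branched covers, a lifting invariant that describes its components together with the action of Frobenius on them, and homological stability. The first two were developed further in \cite{Woo21,LWZB24,LW25}. The proof of the third was streamlined by Randal-Williams \cite{RW20} and again by Landesman and Levy \cite{LL25}, who use homotopical algebra to bound the homology of the cone of stabilization. Ellenberg and Shusterman \cite{ES26} derive a related vanishing theorem from the spectral sequence of \cite{EVW16}. Ma \cite{Ma26a,Ma26b} filters the explicit complexes of \cite{ETW17}, and two-sided cones on them, to propagate vanishing and stability from a finite range, and he obtains much better slopes than we will need.

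Our proof assumes none of the three inputs, and it has two main simplifications. First, we show that there is a central extension $\tilde H$ of $H$ such that, for each $K$, the equivariant surjections from $\GK$ to $H$ and to $\tilde H$ are in bijection (Proposition~\ref{P:lift}). The space that parametrizes the latter is geometrically connected. Thus we need no lifting invariant in characteristic $p$ and no Galois action on components. The space itself comes directly from the fundamental groups of the curves $y^2=f(t)$, so we construct no moduli of branched covers.

Second, we prove the required bound on Betti numbers from the beginning (Theorem~\ref{T:betti}). The standard chain complexes of the braid groups assemble into a free associative algebra, and in a free algebra a quotient by a left ideal can stand in for the cone. Sorting monomials by their first generator then gives a one-paragraph induction. This replaces the arc complex, the spectral sequences, and the homological algebra over the ring of components in \cite{EVW16}, as well as their homotopical counterparts in \cite{RW20,LL25}. The stabilizing element is that of \cite{EVW16}, and the idea of proving a vanishing line for its cone comes from \cite{RW20,LL25}. We credit other borrowed ideas where they are used.

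In Section~\ref{S:background}, we express $\GK$ in terms of fundamental groups, and in Section~\ref{S:groups}, we do the necessary group theory. Sections~\ref{S:trans} and \ref{S:betti} carry out the two steps above, and in Section~\ref{S:count}, we count points. Beyond textbook material, we quote the classical resolution for the braid group and general theorems on \'etale fundamental groups and cohomology, each stated where we apply it.

Finally, we comment on the scope of the result. Like \cite{LWZB24,LL24}, we need no hypothesis on the center. This matters for our method, since $\tilde H$ violates that hypothesis whenever $\tilde H\neq H$. Landesman and Levy \cite{LL24,LL25} also compute the stable homology of Hurwitz spaces, which yields exact moments for fixed large $q$. We neither use nor recover that deeper result. The theorems of \cite{BW17} on the Boston-Bush-Hajir measure itself are independent of Theorem~\ref{T:main}, and we do not treat them.

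\section{Background on unramified Galois groups}\label{S:background}

Let $q$ be odd, let $n=2m+1\geq3$, and fix a non-square $\alpha\in\F_q$. The fields in $E_m$ are $K_f:=\F_q(t)(\sqrt f)$ and $\F_q(t)(\sqrt{\alpha f})$, where $f$ runs over the $q^n-q^{n-1}$ monic squarefree polynomials of degree $n$. Since $n$ is odd, the substitution $t\mapsto\alpha t$ exchanges the two families. It fixes $\infty$, so it preserves $\GK$ together with $\sigma$. We may therefore compute $\delta_{q,m}$ by averaging over the $K_f$ alone.

Let $C_f$ be the smooth projective curve $y^2=f(t)$, and let $\bar C_f$ be its base change to $\bar\F_q$. There is one point of $C_f$ over $\infty$, which we also call $\infty$. It is rational and is fixed by the hyperelliptic involution $\sigma$. Hence $\pi_f:=\pi_1(\bar C_f,\infty)$ has commuting automorphisms $\Frob$ and $\sigma$, and
$$
\pi_1(C_f,\infty)=\pi_f\rtimes\hat\Z,
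$$
where $\hat\Z$ is a decomposition group at $\infty$ and acts through $\Frob$. For $K=K_f$, the group $\GK$ is the quotient of $\pi_1(C_f,\infty)$ by the closed normal subgroup that $\hat\Z$ generates. The two meanings of $\sigma$ agree, because the lift of the hyperelliptic involution that fixes the base point of the universal cover generates an inertia group at $\infty$. Thus
\begin{equation}\label{E:fixed}
\Sur_\sigma(\GK,H)=\Sur_\sigma(\pi_f,H)^{\Frob},
\end{equation}
where the right side is the set of $\phi\in\Sur_\sigma(\pi_f,H)$ with $\phi\circ\Frob=\phi$.

\section{Group theory computations}\label{S:groups}

Let $G=H\rtimes\Z/2\Z$, where the generator of $\Z/2\Z$ acts by $\sigma$ and is also denoted $\sigma$. Let $c$ be the set of elements of order $2$ in $G$. These are the $h\sigma$ with $\sigma(h)=h^{-1}$, so $|c|=k$ and $c$ generates $G$. Write $|H|=2r+1$. For $x,y\in c$ we have $xy\in H$, and so
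\begin{equation}\label{E:conj}
(xy)^r\,x\,(xy)^{-r}=(xy)^{2r}x=(xy)^{-1}x=y.
\end{equation}

\subsection{A central extension}
Define
$$
\tilde G:=\langle\, \tilde x \ \ (x\in c) \mid \tilde x^2=1,\ \ \tilde x\tilde y\tilde x=\widetilde{xyx}\,\rangle .
$$
This is a quotient of the universal marked central extension of \cite{EVW12,Woo21}. Let $N$ be the kernel of the surjection $\tilde G\ra G$ given by $\tilde x\mapsto x$, and let $\tilde H$ be the preimage of $H$. Then $\tilde G=\tilde H\rtimes\langle\tilde\sigma\rangle$, and we let $\sigma$ act on $\tilde H$ as conjugation by $\tilde\sigma$.

\begin{lemma}\label{L:cover}
The group $N$ is central in $\tilde G$, finite, and killed by $|H|$. The elements of order $2$ in $\tilde G$ are exactly the $\tilde x$. No proper subgroup of $\tilde G$ surjects onto $G$.
\end{lemma}

\begin{proof}
By the relations, an element with image $g\in G$ conjugates $\tilde y$ to $\widetilde{gyg^{-1}}$. So $N$ is central. Also, \eqref{E:conj} gives $\tilde y=(\tilde x\tilde y)^r\tilde x(\tilde x\tilde y)^{-r}=(\tilde x\tilde y)^{2r}\tilde x$, that is, $(\tilde x\tilde y)^{|H|}=1$. Since $N$ is central of index $|H|$ in $\tilde H$, the map $h\mapsto h^{|H|}$ is a homomorphism $\tilde H\ra N$, namely the transfer. It kills the generators $\tilde x\tilde y$ of $\tilde H$, so $|H|$ kills $N$. As $N$ has finite index in $\tilde G$, it is a finitely generated abelian group, and hence it is finite of odd order.

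An element of order $2$ is therefore of the form $\tilde x\nu$ with $\nu\in N$ and $\nu^2=1$, which forces $\nu=1$. A subgroup that surjects onto $G$ has even order, so it contains some $\tilde x$. It then contains every $\widetilde{gxg^{-1}}$, and by \eqref{E:conj} these are all the generators of $\tilde G$.
\end{proof}

\subsection{Braid orbits}
The braid group $B_n=\langle s_1,\dots,s_{n-1}\rangle$ acts on $c^n$, with $s_i$ replacing $(x_i,x_{i+1})$ by $(x_ix_{i+1}x_i,\,x_i)$. Under concatenation, the orbits for all $n\geq 0$ form a monoid $M$, graded by length. It has generators $[x]$ for $x\in c$ and relations $[x][y]=[xyx][x]$, or equivalently $[y][x]=[x][xyx]$. The subgroup $\langle w\rangle\subset G$ generated by the letters of a word depends only on its class $w\in M$. The next two lemmas are a case of the Conway-Parker argument (see \cite[Appendix]{FV91} and \cite{Woo21}).

\begin{lemma}\label{L:monoid}
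Let $x,y\in c$ and $w\in M$.
\begin{enumerate}
\item[(a)] The element $[x]^2$ is central in $M$.
\item[(b)] If $x,y\in\langle w\rangle$, then $[x]^2w=[y]^2w$.
\item[(c)] If $w$ has length greater than $2k$, there is a $w'\in M$ with $\langle w'\rangle=\langle w\rangle$ such that $w=[x]^2w'$ for all $x\in c\cap\langle w\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we have $[x][x][y]=[x][xyx][x]=[y][x][x]$. For (b), let $a$ be a letter of $w$. Since $[a][x]^2=[axa]^2[a]$, part (a) gives $[x]^2w=[axa]^2w$. So $[x]^2w$ is unchanged when we conjugate $x$ by an element of $\langle w\rangle$, and (b) follows from \eqref{E:conj}. In (c), some letter $x$ occurs three times. Moving these occurrences to the left, we obtain $w=[x]^3w''$. We take $w'=[x]w''$ and apply (b).
\end{proof}

Let
$$
T_n:=\{(x_1,\dots,x_n)\in c^n \mid \langle x_1,\dots,x_n\rangle=G,\ \ \tilde x_1\cdots\tilde x_n=\tilde\sigma\}.
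$$
This set is stable under $B_n$, because $[x]\mapsto\tilde x$ defines a homomorphism $M\ra\tilde G$.

\begin{lemma}\label{L:orbit}
For all sufficiently large odd $n$, the set $T_n$ is a single $B_n$-orbit.
\end{lemma}

\begin{proof}
For odd $n>2k$, the word $[\sigma]^{n-2k}\prod_{x\in c}[x]^2$ shows that $T_n$ is non-empty. Let $M'=\{w\in M\mid\langle w\rangle=G\}$, let $M'_n$ be its part of length $n$, and let $z=[\sigma]^2$. By Lemma~\ref{L:monoid}(c), multiplication by $z$ maps $M'_n$ onto $M'_{n+2}$ for large $n$. These sets are finite, so the map is bijective for all $n$ beyond some $n_0$.

For $w,w'\in M'$, write $w\sim w'$ if $z^aw=z^bw'$ for some $a,b\geq0$. The monoid $M$ acts on $M'/{\sim}$ by left multiplication. Each $[x]^2$ acts trivially by Lemma~\ref{L:monoid}(b), so the action factors through $\tilde G$.

Now let $n\geq n_0$, and suppose $w,w'\in M'_n$ have the same image in $\tilde G$. Let $w^*$ be a word for $w$ written backwards. Then $w'w^*$ has trivial image in $\tilde G$, and $w^*w$ is a product of central elements $[x]^2$. Thus
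$$
w\sim(w'w^*)w=(w^*w)w'\sim w'.
$$
So $z^aw=z^bw'$, where $a=b$ by comparing lengths. Since $n\geq n_0$, we conclude that $w=w'$.
\end{proof}

\section{Moments as a point count on a connected variety}\label{S:trans}

The following proposition is our only use of the condition on $q-1$. It is a version of the lifting property that Liu, Wood, and Zureick-Brown call Property E \cite{LWZB24}.

\begin{proposition}\label{P:lift}
If $(q,2|H|)=(q-1,|H|)=1$, then for every $f$ as in Section~\ref{S:background}, composition with $\tilde H\ra H$ is a bijection
$$
\Sur_\sigma(\pi_f,\tilde H)^{\Frob}\ra\Sur_\sigma(\pi_f,H)^{\Frob}.
$$
\end{proposition}

\begin{proof}
Let $\phi\in\Sur_\sigma(\pi_f,H)^{\Frob}$. The obstruction to lifting $\phi$ to a homomorphism $\pi_f\ra\tilde H$ is the pullback of the class of $\tilde H$ in $H^2(H,N)$. It is a $\Frob$-invariant element of
$$
H^2(\pi_f,N)\subset H^2_{\textrm{\'et}}(\bar C_f,N)=N(-1).
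$$
Frobenius acts on $N(-1)$ by $q^{\pm1}$, and $q-1$ is prime to $|N|$ by Lemma~\ref{L:cover}. So the obstruction vanishes.

The lifts of $\phi$ then form a torsor under $\Hom(\pi_f,N)=H^1_{\textrm{\'et}}(\bar C_f,N)$, which is finite of odd order. Hence the involution $\psi\mapsto\sigma\psi\sigma$ fixes some lift $\psi$. Two $\sigma$-equivariant lifts differ by a $\sigma$-invariant class in $H^1_{\textrm{\'et}}(\bar C_f,N)$. The hyperelliptic involution acts on this group by $-1$, so $\psi$ is the only $\sigma$-equivariant lift. In particular, $\psi\circ\Frob=\psi$. Finally, the subgroup $\psi(\pi_f)\rtimes\langle\tilde\sigma\rangle$ surjects onto $G$, so $\psi$ is surjective by Lemma~\ref{L:cover}.
\end{proof}

Let $\Conf_n$ be the scheme over $\Z[1/(2|H|)]$ of monic polynomials of degree $n$ with invertible discriminant. It is smooth of relative dimension $n$, and $\Conf_n(\C)$ is a $K(B_n,1)$. We now define a cover of $\Conf_n$, in the way that level structures are used for abelian groups in \cite{Ach06}.

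\begin{proposition}\label{P:space}
For odd $n=2m+1\geq3$, there is a finite \'etale cover $X_n\ra\Conf_n$ with the following properties.
\begin{enumerate}
\item[(a)] If $(q,2|H|)=(q-1,|H|)=1$, then $\#X_n(\F_q)=(q^n-q^{n-1})\,\delta_{q,m}$.
\item[(b)] The space $X_n(\C)$ is the cover of $\Conf_n(\C)$ given by the $B_n$-set $T_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the following theorem \cite[Expos\'e XIII, 4.3--4.5]{SGA1}. Take a smooth proper morphism to a connected noetherian scheme $S$, with geometrically connected fibers and a section, and let $L$ be a set of primes invertible on $S$. Then the maximal pro-$L$ quotients of the fundamental groups of the geometric fibers, based at the section, are the fibers of a pro-finite-\'etale group scheme over $S$. Its formation is functorial and commutes with base change.

The curves $C_f$ with the section $\infty$ form such a family over $\Conf_n$, and $\sigma$ is an automorphism of the pointed family. We take $L$ to be the set of primes dividing $|H|$, so that $\tilde H$ is an $L$-group. The finite sets $\Sur_\sigma(\pi_f,\tilde H)$ are then the geometric fibers of a finite \'etale cover $X_n\ra\Conf_n$. The $\F_q$-points over $f\in\Conf_n(\F_q)$ are the elements of $\Sur_\sigma(\pi_f,\tilde H)^{\Frob}$, so (a) follows from Proposition~\ref{P:lift} and \eqref{E:fixed}.

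For (b), let $f\in\Conf_n(\C)$ and take a real base point $t_0\gg0$. The group $\pi_1(\C\setminus f^{-1}(0),t_0)$ is free on standard loops $\gamma_1,\dots,\gamma_n$ about the roots, whose product $\gamma$ is a loop about $\infty$. Its quotient $\Gamma$ by the relations $\gamma_i^2=\gamma^2=1$ is the orbifold fundamental group of $C_f(\C)/\sigma$. Lift the ray $[t_0,\infty]$ to $C_f(\C)$ along the branch $y\sim+t^{n/2}$. This path gives an identification
$$
\Gamma=\pi_1(C_f(\C),\infty)\rtimes\langle\sigma\rangle
$$
in which $\gamma=\sigma$ and no $\gamma_i$ lies in the first factor. Since $f$ is monic, the identification varies continuously with $f$. So the fiber of $X_n$ at $f$ is, compatibly with monodromy, the set of surjections $\Gamma\ra\tilde G$ that send $\gamma$ to $\tilde\sigma$ and each $\gamma_i$ outside $\tilde H$. By Lemma~\ref{L:cover}, these are exactly the maps $\gamma_i\mapsto\tilde x_i$ with $(x_1,\dots,x_n)\in T_n$. The monodromy comes from Artin's action of $B_n$ on the free group, which induces the action on tuples given in Section~\ref{S:groups}.
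\end{proof}

\section{Bounding the homology of braid groups}\label{S:betti}

In this section, we prove the following explicit form of the bound in \cite{EVW16}.

\begin{theorem}\label{T:betti}
For all $j,n\geq0$, we have $\dim H_j(B_n,\Q[c^n])\leq\kappa^{j+1}$.
\end{theorem}

\subsection{A free algebra}
We recall the standard resolution for $B_n$, which goes back to the cell decomposition of Fox, Neuwirth, and Fuks. We use it in the form given in \cite{Sal94,DS96}. For $J\subset\{1,\dots,n-1\}$, let $W_J$ be the permutation group generated by the transpositions $(i,i+1)$ with $i\in J$. For a permutation $\rho$, let $\hat\rho\in B_n$ be obtained by writing a reduced word for $\rho$ in the $s_i$. Then $\Z$ has a resolution by free right $\Z[B_n]$-modules, with one generator $e_J$ of degree $|J|$ for each $J$, and
\begin{equation}\label{E:salvetti}
de_J=\sum_{i\in J}(-1)^{\#\{i'\in J\,\mid\, i'<i\}}\sum_\rho\operatorname{sgn}(\rho)\,e_{J\setminus\{i\}}\,\hat\rho,
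\end{equation}
where $\rho$ runs over the shortest representatives of the cosets $W_{J\setminus\{i\}}\rho$ in $W_J$.

Let $A_n$ be the tensor product over $\Z[B_n]$ of this resolution with $\Q[c^n]$, so that $A_0=\Q$. Then
\begin{equation}\label{E:size}
H_j(A_n)=H_j(B_n,\Q[c^n])\qquad\textrm{and}\qquad\dim A_n\leq(2k)^n.
\end{equation}
We write the basis element $e_J\otimes(x_1,\dots,x_n)$ as a product of \emph{blocks}, by cutting the tuple between $x_i$ and $x_{i+1}$ for each $i\notin J$. For example, $e_{\{1\}}\otimes(x_1,x_2,x_3)=[x_1,x_2][x_3]$. This identifies $A:=\bigoplus_nA_n$ with the free associative algebra on the blocks, where a block of length $b\geq1$ has degree $b-1$. (Compare the complexes of \cite{ETW17,Ma26b}.)

In the $i$th term of \eqref{E:salvetti}, the permutations $\rho$ move only the positions in the block containing $i$ and $i+1$, and up to translation they depend only on how that block is cut. This gives two facts:
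\begin{itemize}
\item $d(aa')=(da)a'+(-1)^{\deg a}a(da')$ for all monomials $a,a'$;
\item $d$ of a block is a linear combination of products of two shorter blocks.
\end{itemize}
In particular, $H_*(A)$ is a ring. Its degree $0$ part is the monoid algebra $R:=\Q[M]$, and we write $R_n$ for the part of $R$ of length $n$.

\subsection{The stabilizing element}
Let $U:=\sum_{x\in c}[x][x]\in A_2$, which is a cycle of degree $0$. Both parts of the next lemma are known; see \cite[Lemma 4.3.1]{LL24} for (a), and \cite[Lemma 3.5]{EVW16} and \cite[Proposition A.3.1]{EL23} for (b).

\begin{lemma}\label{L:U}
\textup{(a)} The class of $U$ is central in $H_*(A)$. \textup{(b)} If $n>2k$, then $R_n=R_{n-2}U$.
\end{lemma}

\begin{proof}
By \eqref{E:salvetti}, the assignments $e_J\mapsto e_{J+2}$ and $e_J\mapsto e_J$ are maps from the resolution for $B_n$ to that for $B_{n+2}$, lying over $s_i\mapsto s_{i+2}$ and $s_i\mapsto s_i$. So left and right multiplication by $[x][x]$ are the maps on group homology induced by the pairs
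$$
\bigl(s_i\mapsto s_{i+2},\ v\mapsto(x,x,v)\bigr)\qquad\textrm{and}\qquad\bigl(s_i\mapsto s_i,\ v\mapsto(v,x,x)\bigr).
$$
The braid $\tau=(s_n\cdots s_1)(s_{n+1}\cdots s_2)$ satisfies $\tau s_{i+2}\tau^{-1}=s_i$, and $\tau(x,x,v)=(v,x,x)$ because $x^2=1$. Thus the two pairs differ by conjugation by $\tau$, which acts trivially on homology \cite[III.8.1]{Bro82}. This proves (a).

For (b), we show that each $w\in M$ of length $n$ lies in $R_{n-2}U$, by descending induction on $|\langle w\rangle|$. With $w'$ as in Lemma~\ref{L:monoid}(c), we have
$$
w'U=|c\cap\langle w\rangle|\cdot w+\sum_{x\in c\setminus\langle w\rangle}w'[x]^2.
$$
Each term of the last sum generates a group larger than $\langle w\rangle$, so it lies in $R_{n-2}U$. The coefficient of $w$ is nonzero, so $w$ does too.
\end{proof}

\subsection{Induction on the first block}

\begin{proof}[Proof of Theorem~\ref{T:betti}]
Let $\bar A:=A/AU$. A free algebra has no zero divisors, so we have an exact sequence of complexes
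\begin{equation}\label{E:ses}
0\ra A_{n-2}\xrightarrow{\ \cdot U\ }A_n\ra\bar A_n\ra0.
\end{equation}
Summing over $n$, we obtain a long exact sequence of left $R$-modules. It exhibits $H_*(\bar A)$ as an extension of the kernel by the cokernel of right multiplication by $U$ on $H_*(A)$. Left multiplication by $U$ kills both of these by Lemma~\ref{L:U}(a), so $U^2$ kills $H_*(\bar A)$. Lemma~\ref{L:U}(b) gives $R_{2k+3}=R_{2k-1}U^2$, and therefore
\begin{equation}\label{E:kill}
R_{2k+3}\cdot H_*(\bar A)=0.
\end{equation}

Let $D=2k+5$. We prove by induction on $j\geq0$ that
\begin{equation}\label{E:vanish}
H_j(\bar A_n)=0\qquad\textrm{for }n\geq D(j+1).
\end{equation}
Let $V_b$ be the span of the blocks of length $b$, and suppose that $n\geq Dj+3$. Since $n-2>0$, every monomial of $A_{n-2}$ has a first block. Sorting monomials by their first block, we get $A_n=\bigoplus_bV_b\otimes A_{n-b}$ and $(AU)_n=\bigoplus_bV_b\otimes(AU)_{n-b}$, so as a vector space
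$$
\bar A_n=\bigoplus_{b=1}^nV_b\otimes\bar A_{n-b}.
$$
Let $F_b$ be the sum of the first $b$ summands. By our two facts about $d$, each $F_b$ is a subcomplex, and $F_b/F_{b-1}$ is a sum of copies of $\bar A_{n-b}$ shifted by $b-1$. Hence
$$
H_j(F_b/F_{b-1})=V_b\otimes H_{j-b+1}(\bar A_{n-b}).
$$
For $b\geq2$ this vanishes: either $j-b+1<0$, or the inductive hypothesis applies because $n-b\geq Dj+3-b\geq D(j-b+2)$. So $H_j(F_1)\ra H_j(\bar A_n)$ is onto, which says that
$$
H_j(\bar A_n)=R_1\cdot H_j(\bar A_{n-1})\qquad\textrm{for }n\geq Dj+3.
$$
When $n\geq D(j+1)$, we can apply this $2k+3$ times in succession, and then \eqref{E:kill} gives \eqref{E:vanish}.

By \eqref{E:ses} and \eqref{E:vanish}, the map $H_j(A_{n-2})\ra H_j(A_n)$ is onto for $n\geq D(j+1)$. So every $H_j(A_n)$ is a quotient of some $H_j(A_{n'})$ with $n'<D(j+1)$. By \eqref{E:size}, its dimension is at most $(2k)^{D(j+1)}=\kappa^{j+1}$.
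\end{proof}

\section{Counting $\F_q$ points}\label{S:count}

What remains is the comparison and trace formula argument of \cite[Sections 7--8]{EVW16}. We use the following theorem \cite[4.7.1]{Kat80}. Let $S$ be an open subscheme of $\Spec\Z[1/\ell]$, and let $g:Y\ra S$ be the complement of a relative normal crossings divisor in a smooth proper $S$-scheme. If $\mathcal F$ is a lisse $\Q_\ell$-sheaf on $Y$, then the sheaves $R^ig_!\mathcal F$ are lisse. (Tameness is automatic, since $S$ has generic characteristic $0$.)

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $n=2m+1\geq3$ be large enough for Lemma~\ref{L:orbit}, a condition that does not involve $q$. Take $\ell=2$ and $S=\Spec\Z[1/(2|H|)]$, and let $Y$ be the space of $n$ distinct ordered points of $\mathbb A^1$. Then $Y\simeq\mathbb A^1\times\mathbb G_m\times\mathcal M_{0,n+1}$ is the complement of a relative normal crossings divisor in the smooth proper scheme $\mathbb P^1\times\mathbb P^1\times\overline{\mathcal M}_{0,n+1}$ \cite{Knu83}. Let $\mathcal F$ be the pullback to $Y$ of the pushforward of $\Q_2$ along $X_n\ra\Conf_n$. The invariants of the symmetric group in $R^ig_!\mathcal F$ form a lisse sheaf on $S$, whose stalks are the groups $H^i_c$ of the geometric fibers of $X_n\ra S$. By comparison with singular cohomology, Poincar\'e duality, and Proposition~\ref{P:space}(b), we obtain
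$$
\dim H^{2n-j}_c(X_{n,\bar\F_q},\Q_2)=\dim H_j(X_n(\C),\Q)=\dim H_j(B_n,\Q[T_n]).
$$

For $j=0$ this dimension is $1$ by Lemma~\ref{L:orbit}. So $X_{n,\bar\F_q}$ is connected, and geometric Frobenius acts on $H_c^{2n}$ by $q^n$. For $j\geq1$ the dimension is at most $\kappa^{j+1}$ by Theorem~\ref{T:betti}, since $\Q[T_n]$ is a direct summand of $\Q[c^n]$. The eigenvalues of geometric Frobenius on $H_c^{2n-j}$ have absolute value at most $q^{n-j/2}$ \cite[3.3.4]{Del80}. For $q\geq4\kappa^2$, the Grothendieck-Lefschetz trace formula now gives
$$
|\#X_n(\F_q)-q^n|\leq\sum_{j\geq1}\kappa^{j+1}q^{n-j/2}\leq2\kappa^2q^{n-1/2}.
$$
By Proposition~\ref{P:space}(a), we conclude that
$$
|\delta_{q,m}-1|\leq\frac{2\kappa^2q^{-1/2}+q^{-1}}{1-q^{-1}}\leq\frac{3\kappa^2}{\sqrt q},
$$
as claimed.
\end{proof}

\end{document}
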